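\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
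\newtheorem{corollary}[theorem]{Corollary}

\title[Sections and higher syzygies]{Sections and Higher Syzygies of Varieties Fibred over a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:X=\P_C(\cE)\to C$ be a $\P^n$-bundle over a curve of genus
$g\geq1$, and let $L=aH+\pi^*B$. We prove that, once $\deg B$ exceeds an
explicit bound independent of $p$, the line bundle $L$ satisfies Property
$N_p$ if and only if $(\P^n,\cO_{\P^n}(a))$ does and every section of $\pi$
has degree at least $2g+1+p$ (Theorem \ref{thm:ruled}). For example, on a
ruled surface with arbitrary invariant $e$, a line bundle $aC_0+bf$ with
$a\geq1$ and $b\geq a|e|+4g$ satisfies Property $N_p$ exactly when
$b-ae\geq2g+1+p$ (Corollary \ref{cor:surface}).

The criterion is proved for every fibration over $C$, with arbitrary and
possibly singular fibres (Theorem \ref{thm:main}). Finally we show that for
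ruled surfaces the range in which we prove it cannot be enlarged,
asymptotically, by a factor greater than $3/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $L$ be a very ample line bundle on a projective variety $X$,
and let $S=\Sym H^0(X,L)$. Write the $i$-th term of the minimal free
resolution of the $S$-module $\bigoplus_{q\geq0}H^0(X,L^q)$ as
$\bigoplus_qS^{k_{i,q}}(-i-q)$. The following notion is due to M. Green and
R. Lazarsfeld \cite{GL}.

\begin{definition}
$L$ satisfies Property $N_p$ if $k_{i,q}=0$ whenever $i\leq p$ and $q\geq2$.
\end{definition}

\noindent Thus $N_0$ is projective normality, $N_1$ adds that the ideal is
generated by quadrics, and each further step asks for one more linear matrix
in the resolution. On a curve of genus $g\geq1$, Green \cite{Green} proved
Property $N_p$ for $\deg L\geq2g+1+p$. This condition is also necessary as
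soon as $\deg L\geq3g-2$ \cite{GL2}. The purpose of this paper is to prove an
equally exact statement for varieties fibred over a curve.

Let $C$ be a smooth projective curve of genus $g\geq1$, let $\cE$ be a vector
bundle of rank $n+1$ on $C$, and let $\pi:X=\P_C(\cE)\to C$ have tautological
class $H$. Consider $L=aH+\pi^*B$ with $a\geq1$. E. Park \cite{Park} proved
that if $(\P^n,\cO_{\P^n}(a))$ satisfies Property $N_p$, then so does $L$ once
$\deg B$ is at least some integer $s(a,p)$. He also raised the question of
finding the largest $p$ for a given $L$. Our answer involves three numbers:
\[
\mu=\mu^-(\pi_*L),\qquad
\delta=\min\{L\cdot\Gamma\mid\Gamma\text{ is a section of }\pi\},\qquad
\rho=n+1-\Big\lceil\frac{n+1}{a}\Big\rceil .
\]
Here $\mu=a\mu^-(\cE)+\deg B$ is the minimal slope, and $\rho\leq n$ is the
regularity of the Veronese ring of a fibre. One always has $\delta\geq\mu$.

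\begin{theorem}\label{thm:ruled}
Assume that $\mu\geq4g$ and
\begin{equation}\label{eq:range}
\min\{2g+1+p,\ \delta\}\ \leq\ \mu+\frac{\mu-4g}{2\rho+1}.
\end{equation}
Then $(X,L)$ satisfies Property $N_p$ if and only if $(\P^n,\cO_{\P^n}(a))$
satisfies Property $N_p$ and
\[
\delta\geq2g+1+p .
\]
In particular, if $\mu\geq4g+(2\rho+1)ag$, then this equivalence holds for
every $p\geq0$.
\end{theorem}

\noindent For ruled surfaces, in the notation of \cite[V.2]{H}, this reads as
follows.

\begin{corollary}\label{cor:surface}
Let $X$ be a ruled surface over $C$ with invariant $e$, and let
$L\equiv aC_0+bf$ with $a\geq1$ and $b\geq a|e|+4g$. Then $L$ satisfies
Property $N_p$ if and only if $b-ae\geq2g+1+p$.
\end{corollary}

\noindent {\bf Remark 1.1.} If $\cE$ is a sum of line bundles, then
$\delta=\mu$. So a criterion that involves only the minimal slope cannot go
beyond $p\approx\mu-2g$. For other bundles $\delta-\mu$ may grow linearly with
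$a$. It equals $a|e|/2$ on a ruled surface with $e<0$, and a general ruled
surface has $e=1-g$ or $e=-g$. The main content of Theorem \ref{thm:ruled}
lies in the range $\mu-2g\leq p<\delta-2g$ with $a\geq2$. There the scroll
$\P_C(\pi_*L)\supset X$ may have sections of degree less than $2g+1+p$, and
one has to show that only the sections lying on $X$ matter. \qed\\

The proof does not use the homogeneity of the fibres. Let $\pi:X\to C$ be any
\emph{fibration}, by which we mean a morphism from an integral projective
variety with $\pi_*\cO_X=\cO_C$. Let $L$ be $\pi$-very ample, and put
\[
\cR_q=\pi_*L^q,\qquad \cF=\cR_1,\qquad
R(x)=\bigoplus_{q\geq0}\cR_q\otimes\C(x)\quad(x\in C).
\]
We say that \emph{the fibres satisfy Property $N_p$} if every $R(x)$ does so
as a module over $\Sym\cF_x$. This is the usual notion whenever the $\cR_q$
commute with base change. Let $\cK_{i,q}$ be the homology sheaf of
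\[
\wedge^{i+1}\cF\otimes\cR_{q-1}\to\wedge^i\cF\otimes\cR_q\to
\wedge^{i-1}\cF\otimes\cR_{q+1}.
\]
Only finitely many of these sheaves are nonzero. We set
\begin{equation}\label{eq:mu}
\mu=\min\Big\{\mu^-(\cF),\ \frac{\mu^-(\cK_{i,q})}{i+q}\quad(i\geq0,\ q\geq1)\Big\}.
\end{equation}
Let $\rho$ be the regularity of $R(x)$ for general $x$. Let $\delta$ be the
least degree of a section, with $\delta=\infty$ if there is none. For ruled
varieties these are the three numbers defined above (see $\S5.1$). Twisting
$L$ by $\pi^*B$ adds $\deg B$ to both $\mu$ and $\delta$.

\begin{theorem}\label{thm:main}
Let $\pi:X\to C$ be a fibration and let $L$ be $\pi$-very ample. Assume that
$\mu\geq4g$ and that \eqref{eq:range} holds. Then $L$ satisfies Property $N_p$
if and only if the fibres satisfy Property $N_p$ and $\delta\geq2g+1+p$.
\end{theorem}

\noindent For normal $X$ this determines, in terms of the fibres and the
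sections, the largest $p$ for every sufficiently positive twist $L+\pi^*B$
(Corollary \ref{cor:asymptotic}).

The key idea is to turn a nonlinear syzygy into a section of $\pi$. Such a
syzygy gives an alternating form on $H^0(C,\cF)$. After a small twist, this
form vanishes whenever its arguments have a common zero on $C$. Its leading
term at $j$ moving points is then a symmetric tensor on $C^j$, which we call a
symbol. The symbol behaves like the $j$-th power of a map $\cF\to A$, where
$A$ is a line bundle of degree at most $2g+p$, and along the diagonals it
satisfies the quadratic equations of the fibres. A regularity estimate and the
Fourier--Mukai transform show that a nonzero symbol with $j$ large forces a
section of degree at most $\deg A$.

The closest earlier results are the following.

\begin{theorem}[D. C. Butler \cite{Butler}, E. Park \cite{Park,Park1,Park2}]
Let $X=\P_C(\cE)$ and $L=aH+\pi^*B$ with $a\geq1$ and $\mu>2g$.
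\begin{enumerate}
\item[$(i)$] If $1\leq p\leq a-1$ and $\mu\geq2g+2p$, then $L$ satisfies
Property $N_p$.
\item[$(ii)$] Let $a=1$, $n=1$ or $p\leq a-1$. If
$\mu+(2g^2-2g)/\mu>3g-1+p$, then $L$ satisfies Property $N_p$.
\item[$(iii)$] Let $n=1$, $e\geq\max\{0,g-2\}$ and $L\equiv aC_0+bf$ with
$b-ae\geq3g-2$. Then $L$ satisfies Property $N_p$ if and only if
$b-ae\geq2g+1+p$.
\end{enumerate}
\end{theorem}

\noindent Part $(i)$ is Butler's and the others are Park's, who also proved
$(ii)$ for $n=a=2$ under a further condition on slopes. In all three parts
Property $N_p$ is obtained only for $p<\mu-2g$. For $g=1$ and $e=-1$,
Corollary \ref{cor:surface} agrees with a conjecture of F. J. Gallego and
B. P. Purnaprajna \cite{GP}, whose necessity part is proved in \cite{Park2}.

Several of our tools are borrowed. The reduction to slope estimates on $C$
follows \cite{Butler,Park}. Proposition \ref{prop:section} is the secant
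construction of \cite{GL2}. The passage to sections vanishing at general
points in $\S4.1$ is modelled on Green's vanishing theorem \cite{Green}.
Syzygies have been studied on Cartesian and symmetric products in
\cite{Green2,Voisin,EL}, and Lemma \ref{lem:FM} is an argument of the kind
used in generic vanishing theory \cite{Hacon}.

The paper is arranged as follows. In $\S2$ we collect facts on slopes,
regularity and Jacobians. In $\S3$ we reduce Property $N_p$ to a vanishing on
$C$ and prove that both conditions of Theorem \ref{thm:main} are necessary.
Their sufficiency is proved in $\S4$. In $\S5$ we treat ruled varieties and
some other fibrations. In $\S6$ we discuss how far \eqref{eq:range} is from
being optimal.

\section{Notation and Preliminaries}

\subsection{Notations}
\begin{enumerate}
\item[1.] We work over $\C$, and $\P$ denotes the space of one-dimensional
quotients.
\item[2.] $C$ is a smooth projective curve of genus $g\geq1$ with canonical
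bundle $K$. For a vector bundle $\cG$ on $C$, $\cG_x$ is its fibre at $x$.
\item[3.] $u:C^j\to\Pic^jC$ is the Abel--Jacobi map, and $\Delta\subset C^j$
is the union of the diagonals $x_i=x_k$. The symmetric group $\fS_j$ acts on
$\cG^{\boxtimes j}$ by permuting the factors, and trivially on $\Pic^jC$ and
on sheaves on it.
\end{enumerate}

\subsection{Slopes}
For a coherent sheaf $\cG$ on $C$, let $\mu^-(\cG)$ be the least slope of a
nonzero locally free quotient, with $\mu^-(\cG)=\infty$ if $\cG$ is torsion.
The following facts are standard; see \cite[$\S\S1,2$]{Butler}.

\begin{lemma}\label{lem:slopes}
$(1)$ $\mu^-(\cG\otimes\cG')=\mu^-(\cG)+\mu^-(\cG')$. A lower bound for
$\mu^-$ passes to quotients and to extensions. In particular
$\mu^-(\wedge^i\cG)\geq i\mu^-(\cG)$.\\
$(2)$ If $A$ is a line bundle with $\deg A<\mu^-(\cG)$, then $\Hom(\cG,A)=0$.\\
$(3)$ If $\mu^-(\cG)>2g-2$, then $H^1(\cG)=0$. If $\mu^-(\cG)>2g-1$, then
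$\cG$ is globally generated. If $\cG$ is a bundle with $\mu^-(\cG)>2g$, then
$\cO_{\P(\cG)}(1)$ is very ample.
\end{lemma}

\noindent For a globally generated bundle $\cG$, let $M_\cG$ be the kernel of
$H^0(\cG)\otimes\cO_C\to\cG$. Its fibre at $x$ is $H^0(\cG(-x))$.

\begin{theorem}[Butler, \cite{Butler}]\label{thm:Butler}
If $\mu^-(\cG)\geq\nu\geq2g$, then $\mu^-(M_\cG)\geq-\nu/(\nu-g)$.
\end{theorem}

\subsection{Koszul homology and regularity}
Let $T$ be a graded quotient of a polynomial ring $\Sym W$, and let $U\to W$
be a linear map of finite dimensional spaces. Denote by $K_{i,q}(T;U)$ the
homology of
\[
\wedge^{i+1}U\otimes T_{q-1}\to\wedge^iU\otimes T_q\to\wedge^{i-1}U\otimes T_{q+1}.
\]
The regularity $\reg T$ is the largest $q$ such that $K_{i,q}(T;W)\neq0$ for
some $i$. It is additive under tensor products over $\C$. The next lemma is
well known; compare \cite{EHU}.

\begin{lemma}\label{lem:reg}
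If $T/UT$ is finite dimensional, then $K_{i,q}(T;U)=0$ for $q>\reg T$.
\end{lemma}

\begin{proof}
The homology of $\wedge^\bullet U\otimes T$ is finitely generated and killed
by $U$, so it has finite length. It therefore equals the local hypercohomology
of this complex at the irrelevant ideal $\mathfrak m$. Hence $K_{i,q}(T;U)$ is
filtered by subquotients of the spaces
$\wedge^{i+s}U\otimes H^s_{\mathfrak m}(T)_{q-s}$. These vanish for $q>\reg T$.
\end{proof}

\subsection{A vanishing criterion on the Jacobian}

\begin{lemma}\label{lem:FM}
Let $\cW$ be an $\fS_j$-equivariant coherent sheaf on $C^j$. Assume that
\[
H^i(C^j,\cW\otimes\alpha^{\boxtimes j})^{\fS_j}=0
\quad\text{for all }i\leq g\text{ and all }\alpha\in\Pic^0C .
\]
Then $(u_*\cW)^{\fS_j}=0$.
\end{lemma}

\begin{proof}
Regard $J=\Pic^jC$ as an abelian variety of dimension $g$, and put
$\mathcal C=(Ru_*\cW)^{\fS_j}$. Every $P\in\Pic^0J$ pulls back equivariantly
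to some $\alpha^{\boxtimes j}$. So the derived fibres
$R\Gamma(J,\mathcal C\otimes P)$ of the Fourier--Mukai transform
$\widehat{\mathcal C}$ have no cohomology in degrees $\leq g$. Representing
$\widehat{\mathcal C}$ at each point by a minimal complex of free modules, we
see that $\widehat{\mathcal C}$ lies in degrees $\geq g+1$. The same is then
true of the transform of $\widehat{\mathcal C}$. By Mukai's inversion theorem
\cite[Theorem 2.2]{Mukai}, this double transform is $(-1)^*\mathcal C[-g]$.
Hence $\mathcal C$ lies in degrees $\geq1$.
\end{proof}

\section{Fibres, Sections and Property $N_p$}

\noindent In this section and the next, $\pi:X\to C$ is a fibration, $L$ is
$\pi$-very ample, and the number $\mu$ of \eqref{eq:mu} is at least $4g$.
Since $X\subset\P_C(\cF)$, the bundle $L$ is very ample by Lemma
\ref{lem:slopes}.

The universal coefficient sequence
\[
0\to\cK_{i,q}\otimes\C(x)\to\Tor_i^{\Sym\cF_x}(R(x),\C)_{i+q}\to
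\Tor_1^{\cO_C}(\cK_{i-1,q+1},\C(x))\to0
\]
shows that the fibres satisfy Property $N_p$ if and only if $\cK_{i,q}=0$ for
all $i\leq p$ and $q\geq2$.

Put $V=H^0(X,L)=H^0(C,\cF)$. Let $\partial$ be the Koszul differential of
$\wedge^\bullet V\otimes\cR_\bullet$. Let $\cZ_{i,q}$, $\cB_{i,q}$ and
$\cH_{i,q}$ be the sheaves of cycles, boundaries and homology at
$\wedge^iV\otimes\cR_q$. The complex of global sections has homology groups
$K_{i,q}(X,L)$, of dimension $k_{i,q}$.

\begin{lemma}\label{lem:filtration}
$(1)$ $\cH_{i,q}$ has a filtration with quotients
$\wedge^{i-k}M_\cF\otimes\cK_{k,q}$, $0\leq k\leq i$.\\
$(2)$ For $q\geq2$ there is an exact sequence
\[
0\to H^1(\cZ_{i+1,q-1})\to K_{i,q}(X,L)\to H^0(\cH_{i,q})\to0,
\]
and $H^1(\cB_{i,q})=0$.
\end{lemma}

\begin{proof}
$(1)$ Filter $\wedge^\bullet V\otimes\cR_\bullet$ by the subcomplexes
generated by the $\wedge^sM_\cF$. The quotients are the complexes
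$\wedge^sM_\cF\otimes(\wedge^\bullet\cF\otimes\cR_\bullet)$. A local splitting
of $V\otimes\cO_C\to\cF$ splits this filtration of complexes, and the claim
follows.

$(2)$ The exact sequences $\cF\otimes\cR_{q-1}\to\cR_q\to\cK_{0,q}\to0$ give
$\mu^-(\cR_q)\geq q\mu$ by induction. So $H^1(\cR_q)=0$ for $q\geq1$. Now take
cohomology in\begin{gather*}
0\to\cZ_{i+1,q-1}\to\wedge^{i+1}V\otimes\cR_{q-1}\to\cB_{i,q}\to0,\\
0\to\cB_{i,q}\to\cZ_{i,q}\to\cH_{i,q}\to0 .\qedhere
\end{gather*}
\end{proof}

\begin{proposition}\label{prop:criterion}
$L$ satisfies Property $N_p$ if and only if the fibres satisfy Property $N_p$
and $H^1(\cZ_{k,1})=0$ for $1\leq k\leq p+1$.
\end{proposition}

\begin{proof}
Suppose that the fibres fail Property $N_p$. Take the least $i\leq p$ such
that $\cK_{i,q}\neq0$ for some $q\geq2$. Then $\cH_{i,q}=\cK_{i,q}$ by Lemma
\ref{lem:filtration}.$(1)$. This sheaf is globally generated by \eqref{eq:mu},
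so $K_{i,q}(X,L)\neq0$ by Lemma \ref{lem:filtration}.$(2)$.

Suppose now that the fibres satisfy Property $N_p$, and let $i\leq p$ and
$q\geq2$. Then $\cH_{i,q}=0$, so $K_{i,q}(X,L)=H^1(\cZ_{i+1,q-1})$. For
$q\geq3$ the sheaf $\cZ_{i+1,q-1}$ is an extension of
$\cH_{i+1,q-1}=\cK_{i+1,q-1}$ by $\cB_{i+1,q-1}$, and both have vanishing
$H^1$. Only $q=2$ remains, which gives the stated condition.
\end{proof}

\begin{proposition}\label{prop:section}
If $\delta\leq2g+p$, then $L$ does not satisfy Property $N_p$.
\end{proposition}

\begin{proof}
Let $A$ be the restriction of $L$ to a section of degree $\delta$, and let $M$
be the kernel of $V\otimes\cO_C\to A$. Restriction to the section gives a map
$\cZ_{k,1}\to\wedge^kM\otimes A$. This map is onto, because its composition
with $\partial:\wedge^{k+1}V\otimes\cO_C\to\cZ_{k,1}$ is onto. By Serre
duality and Proposition \ref{prop:criterion}, it suffices to find a nonzero
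map $\wedge^kM\otimes A\to K$ with $1\leq k\leq p+1$.

Since $\delta\geq4g$, there is a divisor $Z\in|A-K|$, and $0<\deg Z\leq p+2$.
Let $\overline V$ be the image of $V$ in $H^0(A|_Z)$, and let $r$ be its
dimension. As $H^1(A)=0$ and $H^1(A(-Z))\neq0$, we have $1\leq r\leq p+1$.

Suppose that some element of $V$ restricts to a nonzero section of $A$
vanishing on $Z$. Then $M$ maps generically onto the kernel of
$\overline V\otimes\cO_C\to A|_Z$. This kernel has rank $r$ and determinant
$\cO_C(-Z)$, so we may take $k=r$.

Otherwise $\overline V$ is the image of $V$ in $H^0(A)$, and $r\geq2$. Then
$M$ maps onto the kernel of $\overline V\otimes\cO_C\to A$, which has
determinant $A^{-1}$. We take $k=r-1$ and compose with a nonzero map
$\cO_C\to K$.
\end{proof}

\section{The Symbol of a Nonlinear Syzygy}

\noindent Throughout this section the fibres satisfy Property $N_0$, and we use
the following notation:
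\begin{enumerate}
\item[$\bullet$] $m=p+2$;
\item[$\bullet$] $V_D=H^0(\cF(-D))\subset V$ for an effective divisor $D$;
\item[$\bullet$] $\cI=\ker(S^2\cF\to\cR_2)\cong\cK_{1,1}$ is the bundle of
quadrics containing the fibres, regarded as a subbundle of $\cF\otimes\cF$.
\end{enumerate}
For $d<\mu-2g+2$, the spaces $V_D$ with $\deg D=d$ form a subbundle of
$V\otimes\cO_{C^d}$.

\subsection{An alternating form}

\begin{proposition}\label{prop:form}
Assume that $p\leq2\mu-6g$ and $H^1(\cZ_{p+1,1})\neq0$. Then there are an
effective divisor $D_0$ of degree $d\leq g-1$ with $h^0(K(-D_0))=g-d$, and a
nonzero linear map
\[
\phi:\wedge^mV_{D_0}\to H^0(K(-D_0))\subset H^0(K),
\]
with the following properties.
\begin{enumerate}
\item[$(a)$] $\phi$ vanishes on $\wedge^mV_{D_0+x}$ for every $x\in C$.
\item[$(b)$] Let $z$ be a local parameter at a point $y\notin D_0$. Let
$s_i\in V_{D_0+y}$ and $t_i\in V_{D_0}$ satisfy
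$\sum_i(s_i/z)(y)\otimes t_i(y)\in\cI_y$. Then for every
$w\in\wedge^{m-2}V_{D_0+2y}$ the $1$-form $\sum_i\phi(s_i\wedge t_i\wedge w)$
vanishes at $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cZ=\cZ_{p+1,1}$. Serre duality gives a nonzero map $\psi:\cZ\to K$.
Put $\phi=\psi\circ\partial:\wedge^mV\to H^0(K)$. Since $\partial$ sends
$\wedge^mV_D\otimes\cO_C$ into $\cZ(-D)$, we have
\begin{equation}\label{eq:local}
\phi(\wedge^mV_D)\subset H^0(K(-D)).
\end{equation}

\noindent\underline{\textit{Step 1.}}\quad\emph{If $0\leq\deg D\leq g$ and
$\phi$ vanishes on $\wedge^mV_D$, then $\psi$ vanishes on
$\cZ\cap(\wedge^{p+1}V_D\otimes\cF)$.}

Let $\cZ^D\subset\cZ$ and $\cH^D$ be the sheaves $\cZ_{p+1,1}$ and
$\cH_{p+1,1}$ of $L-\pi^*D$. By assumption $\psi|_{\cZ^D}$ kills the
boundaries, so it factors through $\cH^D$. Put $\nu=\mu-\deg D$; then
$p\leq2\nu-4g$. As $\cK_{0,1}=0$, Lemma \ref{lem:filtration}.$(1)$ (whose
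proof needs only global generation) filters $\cH^D$ by the sheaves
\[
\wedge^{p+1-k}M_{\cF(-D)}\otimes\cK_{k,1}(-(k+1)D),\qquad k\geq1 .
\]
Theorem \ref{thm:Butler} now gives
\[
\mu^-(\cH^D)\geq2\nu-\frac{p\nu}{\nu-g}\geq\frac{2g\nu}{\nu-g}>\deg K .
\]
So $\psi$ vanishes on $\cZ^D$. Away from $D$ this sheaf coincides with
$\cZ\cap(\wedge^{p+1}V_D\otimes\cF)$, which proves the claim.\\

\noindent\underline{\textit{Step 2.}}\quad By Step 1 with $D=0$, we have
$\phi\neq0$. The vanishing of $\phi$ on $\wedge^mV_D$ is a closed condition on
$D$. By \eqref{eq:local} it holds for a general $D$ of degree $g$, hence for
all $D$ of that degree. Let $d\leq g-1$ be the largest degree in which it
fails for some $D$, and let $D_0$ be general of degree $d$. Then
$h^0(K(-D_0))=g-d$, the restriction of $\phi$ to $\wedge^mV_{D_0}$ is nonzero,
and $(a)$ holds.\\

\noindent\underline{\textit{Step 3.}}\quad To prove $(b)$, put $D=D_0+y$ and
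work with stalks at $y$. We extend $\phi$ linearly over $\cO_{C,y}$. The fibre
of $M_{\cF(-D)}$ at $y$ is $V_{D_0+2y}$. So $w$ is the value at $y$ of a local
section
\[
\widetilde w\in\wedge^{m-2}M_{\cF(-D)}\subset\wedge^{m-2}V_D\otimes\cO_C,
\]
and $\partial\widetilde w=0$.

Consider $\xi=\sum_it_i\otimes(s_i/z)\in V\otimes\cF$. By hypothesis
$\partial\xi\in z\cR_2$. The space $V_D$ generates $z\cF$, and
$\cF\otimes\cF\to\cR_2$ is onto. Hence there is $\xi'\in V_D\otimes\cF$ with
$\partial\xi'=\partial\xi$. We can write
\[
\sum_i\partial(s_i\wedge t_i)=\sum_i(t_i\otimes s_i-s_i\otimes t_i)
=z(\xi-\xi')+\xi'',
\]
where $\xi''=z\xi'-\sum_is_i\otimes t_i$ lies in $V_D\otimes\cF$. Both
$\xi-\xi'$ and $\xi''$ are cycles. By $(a)$ and Step 1,
$\psi(\xi''\wedge\widetilde w)=0$. Therefore
\[
\sum_i\phi(s_i\wedge t_i\wedge\widetilde w)
=z\,\psi\big((\xi-\xi')\wedge\widetilde w\big).
\]
Evaluating at $y$ gives $(b)$.
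\end{proof}

\subsection{Construction of the symbol}

\begin{definition}
Let $A$ be a line bundle on $C$ and $\Omega$ a finite dimensional vector
space. An $A$-symbol of length $j$ with coefficients in $\Omega$ is an
$\fS_j$-equivariant homomorphism
\[
\Psi:u^*\cN\to\Omega\otimes(\cF^\vee\otimes A)^{\boxtimes j},
\]
where $\cN$ is some vector bundle on $\Pic^jC$.
\end{definition}

\noindent Let $j\geq2$, $y\in C$ and $Q\in\cI_y$. Trivialize $A_y$, restrict
$\Psi$ to $x_1=x_2=y$, and contract the first two factors with $Q$. The result
is an $A$-symbol $\iota_Q\Psi$ of length $j-2$. By equivariance, any two such
contractions commute. For a subspace $\Omega\subset H^0(K)$, let $\Omega(-y)$
consist of the forms in $\Omega$ that vanish at $y$.

\begin{proposition}\label{prop:symbol}
Assume that $p\leq2\mu-6g$ and $H^1(\cZ_{p+1,1})\neq0$. Let $j$ be an integer
with
\[
2\leq j\leq\mu-3g+1\qquad\text{and}\qquad p+j\leq2\mu-4g .
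\]
Then there are an integer $c\geq0$, a line bundle $A$ of degree $2g+p-c$, a
subspace $\Omega\subset H^0(K)$ of dimension $c+1$, and a nonzero $A$-symbol
$\Psi$ of length $j$ with coefficients in $\Omega$, such that
\begin{equation}\tag{$*$}
\begin{gathered}
\iota_Q\Psi\text{ has coefficients in }\Omega(-y)\\
\text{for all but finitely many }y\in C\text{ and all }Q\in\cI_y .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Take $D_0$, $d$ and $\phi$ from Proposition \ref{prop:form}, and put
\[
c=g-1-d,\qquad\Omega=H^0(K(-D_0)),\qquad\cF'=\cF(-D_0),\qquad\nu=\mu-d .
\]
Write $V'=H^0(\cF')$ and $V'_D=V_{D_0+D}$. Our assumptions give
\begin{equation}\label{eq:numerics}
\mu^-(\cF')\geq\nu,\qquad j\leq\nu-2g,\qquad m+j\leq2(\nu-g).
\end{equation}
In particular $V'\to H^0(\cF'|_D)$ is onto for every $D=x_1+\dots+x_j$. Let
$\cV\subset V'\otimes\cO_{C^j}$ be the subbundle with fibres $V'_D$, and
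define $\ev:\wedge^jV'\otimes\cO_{C^j}\to\cF'^{\,\boxtimes j}$ by
\[
\ev(s_1\wedge\dots\wedge s_j)=
\sum_{\tau\in\fS_j}\sgn(\tau)\,s_{\tau(1)}(x_1)\otimes\dots\otimes s_{\tau(j)}(x_j).
\]
This map is onto away from $\Delta$.\\

\noindent\underline{\textit{Step 1.}}\quad\emph{Definition away from
$\Delta$.} Let the $x_i$ be distinct. The subspaces $(\cF'_{x_i})^\vee$ of
$(V')^\vee$ are then independent, so we may choose a basis of $(V')^\vee$
containing a basis of each. By Proposition \ref{prop:form}.$(a)$, every
exterior monomial occurring in $\phi$ has a factor in each
$(\cF'_{x_i})^\vee$. Hence $j\leq m$. Moreover, the contraction of $\phi$ with
any element of $\wedge^{m-j}V'_D$ lies in
$\Omega\otimes(\cF'_{x_1})^\vee\wedge\dots\wedge(\cF'_{x_j})^\vee$. So on
$C^j\setminus\Delta$ there is a unique homomorphism
\[
\Phi:\cF'^{\,\boxtimes j}\otimes\wedge^{m-j}\cV\to\Omega\otimes\cO
\qquad\text{with}\qquad\Phi(\ev(s)\otimes w)=\phi(s\wedge w).
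\]
It is anti-invariant under $\fS_j$, because $\ev$ is. It is nonzero by
\eqref{eq:numerics} and Lemma \ref{lem:nonzero} below.\\

\noindent\underline{\textit{Step 2.}}\quad\emph{Behaviour along $\Delta$.} We
work near a point $P=(y,y,x_3,\dots,x_j)$, where $y,x_3,\dots,x_j$ are
distinct. Let $z$ be a local parameter at $y$, and put $z_1=z(x_1)$,
$z_2=z(x_2)$. Let $v_i$ be a local section of $\cF'$ near the $i$-th
coordinate of $P$.

Since $V'\to H^0(\cF'|_D)$ is always onto, there are local sections
$s_1,\dots,s_j$ of $V'\otimes\cO_{C^j}$ with the following restrictions to the
moving divisor $D$. On the subscheme $x_1+x_2$, the section $s_1$ restricts to
$(z-z_2)v_1$ and $s_2$ restricts to $v_2$. For $i\geq3$, the section $s_i$
restricts to $v_i$ on $x_i$. Each section vanishes on the rest of $D$. Then
$\ev(s_1\wedge\dots\wedge s_j)=(z_1-z_2)\,v_1\boxtimes\dots\boxtimes v_j$, so
\begin{equation}\label{eq:residue}
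(z_1-z_2)\,\Phi\big((v_1\boxtimes\dots\boxtimes v_j)\otimes w\big)
=\phi(s_1\wedge\dots\wedge s_j\wedge w).
\end{equation}
The right side is regular. As $C^j$ is smooth, $\Phi$ therefore extends to
\[
\Phi:\cF'^{\,\boxtimes j}\otimes\wedge^{m-j}\cV\to\Omega\otimes\cO_{C^j}(\Delta).
\]
At the point $P$ itself we have $s_1\in V'_y$, $(s_1/z)(y)=v_1(y)$,
$s_2(y)=v_2(y)$, and
$s_3\wedge\dots\wedge s_j\wedge w\in\wedge^{m-2}V'_{2y}$. Suppose that
$y\notin D_0$ and $Q\in\cI_y$. Then \eqref{eq:residue} and Proposition
\ref{prop:form}.$(b)$ show that the value of the extended map at $P$,
contracted with $Q$, has coefficients in $\Omega(-y)$. By continuity this
holds on the whole locus $x_1=x_2=y$.\\

\noindent\underline{\textit{Step 3.}}\quad\emph{Identification of the twist.}
Fix $o\in C$. Let $\mathcal P$ be the Poincar\'e bundle on $C\times\Pic^jC$
that is trivial on $\{o\}\times\Pic^jC$. By the seesaw principle, the line
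bundle of the universal divisor on $C\times C^j$ is $(1\times u)^*\mathcal P$
tensored with the pullback of $\cO_C(o)^{\boxtimes j}$. This identification is
equivariant, since it comes from the symmetric product. Hence
\begin{equation}\label{eq:V}
\cV\cong u^*\cN_1\otimes\cO_C(-o)^{\boxtimes j}
\end{equation}
equivariantly, for a vector bundle $\cN_1$ on $\Pic^jC$.

Apply the same formula with $\cO_C(ko)$, $k\gg0$, in place of $\cF'$. The
resulting subbundle of a trivial bundle has rank $k-j-g+1$. By the Vandermonde
formula, the anti-invariant map $\ev$ identifies the determinant of the
quotient with $\cO_C(ko)^{\boxtimes j}(-\Delta)$. Taking determinants, we get
an anti-invariant isomorphism
\begin{equation}\label{eq:Delta}
\cO_{C^j}(\Delta)\cong u^*\cN_2\otimes\cO_C((j+g-1)o)^{\boxtimes j}
\end{equation}
for a line bundle $\cN_2$ on $\Pic^jC$.

Substitute \eqref{eq:V} and \eqref{eq:Delta} into $\Phi$. The two signs
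cancel, and we obtain a nonzero equivariant map
\[
\Psi:u^*(\wedge^{m-j}\cN_1\otimes\cN_2^{-1})\to
\Omega\otimes(\cF^\vee\otimes A)^{\boxtimes j},
\]
where $A=\cO_C(D_0+(m+g-1)o)$. Here $\deg A=2g+p-c$, and $(*)$ holds by
Step 2.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $\cG$ be a vector bundle with $\mu^-(\cG)\geq\nu$. Let $\phi$ be a nonzero
linear map on $\wedge^mH^0(\cG)$ that vanishes on $\wedge^mH^0(\cG(-x))$ for
all $x\in C$. Assume that $0\leq j\leq m$, $j\leq\nu-2g$ and
$m+j\leq2(\nu-g)$. Then $\phi$ is nonzero on
$(\wedge^jH^0(\cG))\wedge(\wedge^{m-j}H^0(\cG(-D)))$ for a general effective
divisor $D$ of degree $j$.
\end{lemma}

\begin{proof}
The conclusion is an open condition on $D$, so it suffices to find one such
divisor. We use induction on $j$, the case $j=0$ being trivial.

Let $j\geq1$. The quotient of $\wedge^mH^0(\cG)\otimes\cO_C$ by the subbundle
$H^0(\cG)\wedge(\wedge^{m-1}M_\cG)$ is filtered by the bundles
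$\wedge^{m-i}M_\cG\otimes\wedge^i\cG$ with $i\geq2$. By Theorem
\ref{thm:Butler}, their minimal slopes are at least
\[
2\nu-\frac{(m-2)\nu}{\nu-g}>0 .
\]
So this quotient has no nonzero map to a trivial bundle, and $\phi$ is nonzero
on the subbundle. Hence there are $x_1\in C$ and $s\in H^0(\cG)$ such that the
restriction $\phi'$ of $\phi(s\wedge\,\cdot\,)$ to
$\wedge^{m-1}H^0(\cG(-x_1))$ is nonzero.

The map $\phi'$ depends only on the value $s(x_1)$. Given $x\neq x_1$, we may
therefore assume that $s(x)=0$. This shows that $\phi'$ vanishes on
$\wedge^{m-1}H^0(\cG(-x_1-x))$, and by continuity the same holds for $x=x_1$.
The numerical hypotheses are preserved when $m$, $j$ and $\nu$ all drop by
one. So the inductive hypothesis applies to $\cG(-x_1)$ and $\phi'$.
\end{proof}

\subsection{Vanishing of symbols}

\begin{proposition}\label{prop:vanishing}
Let $A$ be a line bundle with $\deg A<\delta$, and let $l\geq0$ be an integer
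with $l>2(\deg A-\mu)$. Let $\Psi$ be an $A$-symbol of length $j>g+\rho l$. If
$l>0$, assume that the fibres satisfy Property $N_1$ and that $\iota_Q\Psi=0$
for general $y\in C$ and all $Q\in\cI_y$. Then $\Psi=0$.
\end{proposition}

\begin{proof}
We may assume that $\Omega=\C$. Put $\cG=\cF^\vee\otimes A$, and let
$D=y_1+\dots+y_l$ be general. Let $\cW\subset\cG^{\boxtimes j}$ be the sheaf
of local sections with the following property: for every $k$ and all
$i\neq i'$, the restriction to $x_i=x_{i'}=y_k$ is killed by contracting the
factors $i,i'$ with $\cI_{y_k}$. This is a coherent equivariant subsheaf, and
$\Psi$ factors through it. Thus $\Psi$ corresponds to a map
$\cN\to(u_*\cW)^{\fS_j}$.

Replacing $A$ by $A\otimes\alpha$ with $\alpha\in\Pic^0C$ replaces $\cW$ by
$\cW\otimes\alpha^{\boxtimes j}$. So by Lemma \ref{lem:FM} it suffices to
prove, for every $A$ of the given degree, that
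\begin{equation}\label{eq:goal}
H^i(C^j,\cW)^{\fS_j}=0\qquad\text{for }i\leq g .
\end{equation}

Since $\deg A-l<\mu$, we have $H^0(\cG(-D))=0$. Trivialize $A$ at the points
$y_k$, and put
\[
W=\bigoplus_k\cF_{y_k},\qquad U=H^1(\cG(-D))^\vee,\qquad
T=\bigotimes_kR(y_k).
\]
The connecting homomorphism $W^\vee=H^0(\cG|_D)\to U^\vee$ has kernel
$\Hom(\cF,A)$, and its transpose is a map $U\to W$. The ring $T$ is the
quotient of $\Sym W$ by the quadrics in $\cI_{y_1},\dots,\cI_{y_l}$, and
$\reg T=\rho l$.\\

\noindent\underline{\textit{Step 1.}}\quad\emph{$T/UT$ is finite dimensional.}
This is clear for $l=0$, so let $l>0$. A nonzero point of the spectrum of
$T/UT$ is a nonzero map $\sigma:\cF\to A$ such that $\sigma^2:\cI\to A^2$
vanishes at every $y_k$. But
\[
\deg A^2(-D)=2\deg A-l<2\mu\leq\mu^-(\cI),
\]
so $\sigma^2$ vanishes on all of $\cI$. The quadrics $\cI$ cut out $X$ in
$\P_C(\cF)$. Hence the image of $\sigma$ defines a section of $X$, of degree
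at most $\deg A<\delta$. This is impossible.\\

\noindent\underline{\textit{Step 2.}}\quad
\emph{$H^i(C^j,\cW)^{\fS_j}\cong K_{i,j-i}(T;U)^\vee$.} Give
$\cG^{\boxtimes j}$ the decreasing filtration whose $i$-th term is generated
by the box products having at least $i$ factors in $\cG(-D)$. Its $i$-th
graded piece is
\[
\bigoplus_{I\subset\{1,\dots,j\},\ |I|=i}
\cG(-D)^{\boxtimes I}\boxtimes(W^\vee)^{\otimes I^c},
\]
where $W^\vee$ stands for the skyscraper sheaf $\cG|_D$.

We claim that the graded pieces of the induced filtration on $\cW$ are
obtained by replacing $(W^\vee)^{\otimes I^c}$ with its subspace of tensors
killed by all contractions with the $\cI_{y_k}$. Indeed, $C^j$ is covered by
open sets $(C^\circ)^j$ with $C^\circ\supset D$ affine. Choose a $\C$-linear
splitting $\Gamma(C^\circ,\cG)=\Gamma(C^\circ,\cG(-D))\oplus W^\vee$. It
decomposes the sections of $\cG^{\boxtimes j}$ over $(C^\circ)^j$ into a
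direct sum indexed by the subsets $I$. A contraction in the factors $i,i'$
kills the summands with $I\cap\{i,i'\}\neq\emptyset$, and sends the other
summands to independent subspaces. So the sections of $\cW$ decompose in the
same way, and the claim follows.

By the K\"unneth formula, the $i$-th graded piece of either sheaf has
cohomology only in degree $i$. So the cohomology of either sheaf is computed
by the $E_1$-complex of its filtration. For $\cG^{\boxtimes j}$ this complex
is $[W^\vee\to U^\vee]^{\otimes j}$, with $U^\vee$ in degree $1$. For $\cW$ it
is the subcomplex given by the claim.

Now take $\fS_j$-invariants. The first complex becomes the dual of the degree
$j$ part of the Koszul complex $\wedge^\bullet U\otimes\Sym W$. The symmetric
tensors of order $j-i$ killed by all the $\cI_{y_k}$ form the space
$T_{j-i}^\vee$. So the subcomplex becomes the dual of the degree $j$ part of
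$\wedge^\bullet U\otimes T$. This completes Step 2.\\

For $i\leq g$ we have $j-i>\rho l=\reg T$. Thus \eqref{eq:goal} follows from
the two steps and Lemma \ref{lem:reg}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.} The two conditions are
necessary by Propositions \ref{prop:criterion} and \ref{prop:section}.

Conversely, assume that the fibres satisfy Property $N_p$ and that
$\delta\geq2g+1+p$. Put $\varepsilon=2g+p-\mu$. Then \eqref{eq:range} says that
\[
(2\rho+1)(\varepsilon+1)\leq\mu-4g .
\]
All these hypotheses persist when $p$ is decreased. By Proposition
\ref{prop:criterion}, it is therefore enough to derive a contradiction from
$H^1(\cZ_{p+1,1})\neq0$. Put
\[
l=\max\{0,\lfloor2\varepsilon\rfloor+1\},\qquad j=g+1+\rho l .
\]
If $\varepsilon\geq0$ then $l\leq2\varepsilon+1$, and if $\varepsilon<0$ then
$l=0$. In both cases
\[
\rho l\leq\mu-4g\qquad\text{and}\qquad\rho l+\varepsilon+1\leq\mu-4g .
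\]
It follows that $2\leq j\leq\mu-3g+1$, $p<2\mu-6g$ and $p+j\leq2\mu-5g$. So
Proposition \ref{prop:symbol} provides $c$, $A$, $\Omega$ and $\Psi\neq0$, with
\[
\deg A\leq2g+p<\delta\qquad\text{and}\qquad\deg A-\mu=\varepsilon-c .
\]
If $l>0$, then $p\geq\mu-2g\geq1$, so the fibres satisfy Property $N_1$.\\

\noindent\underline{\textit{Case 1.}}\quad Assume that $\varepsilon<c$.
Proposition \ref{prop:vanishing}, with $0$ in place of $l$, gives $\Psi=0$.\\

\noindent\underline{\textit{Case 2.}}\quad Assume that $\rho=0$. Then $\cI=0$,
and Proposition \ref{prop:vanishing} again gives $\Psi=0$.\\

\noindent\underline{\textit{Case 3.}}\quad Assume that $\varepsilon\geq c$ and
$\rho\geq1$. Put $l'=l-2c$. Then
\[
l'>2(\deg A-\mu)\geq0\qquad\text{and}\qquad j-2c\geq g+1+\rho l' .
\]
Suppose that for infinitely many $y$ there is $Q\in\cI_y$ with
$\iota_Q\Psi\neq0$. Choose such a $y$ which is not a base point of $\Omega$
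and at which $(*)$ applies. Replace $(\Psi,\Omega)$ by
$(\iota_Q\Psi,\Omega(-y))$. The length drops by two and $\dim\Omega$ drops by
one. Property $(*)$ is preserved, because contractions commute.

A nonzero symbol has $\Omega\neq0$, so this can be done at most $c$ times. We
arrive at a nonzero $A$-symbol of length at least $j-2c$ which is killed by
$\iota_Q$ for general $y$ and all $Q\in\cI_y$. This contradicts Proposition
\ref{prop:vanishing} with $l'$ in place of $l$. \qed

\section{Property $N_p$ of Ruled Varieties and Other Fibrations}

\subsection{Ruled varieties}
Let $X=\P_C(\cE)$ and $L=aH+\pi^*B$. Let $d(\cE)$ be the least degree of a
quotient line bundle of $\cE$, so that $\delta=a\,d(\cE)+\deg B$.\\

\noindent{\bf Proof of Theorem \ref{thm:ruled}.} Here
$\cR_q=S^{aq}\cE\otimes B^q$. So $R(x)$ is the $a$-th Veronese ring of $\P^n$,
whose regularity is $n+1-\lceil(n+1)/a\rceil$. The sheaf $\cK_{i,q}$ is
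associated with a subquotient of the representation
$(S^a\C^{n+1})^{\otimes(i+q)}$ of $GL_{n+1}$. By complete reducibility it is a
direct summand of $\cF^{\otimes(i+q)}$. Hence the number \eqref{eq:mu} equals
$\mu^-(\cF)$, and the first assertion is a case of Theorem \ref{thm:main}.

By a theorem of Mukai and Sakai \cite{MS}, a vector bundle of rank $r$ and
slope $\lambda$ on $C$ has a quotient line bundle of degree at most
$\lambda+g(r-1)/r$. Applying this to a quotient of $\cE$ of minimal slope, we
get
\begin{equation}\label{eq:MS}
0\leq\delta-\mu<ag .
\end{equation}
So \eqref{eq:range} holds for all $p$ when $\mu\geq4g+(2\rho+1)ag$. \qed\\

When the fibres impose no condition, we obtain the exact value of Park's
threshold for large $p$.

\begin{corollary}
Assume that $a=1$, or $n=1$, or $n=a=2$, and let $p\geq2g+4ag$. Then the least
integer $s$ such that $aH+\pi^*B$ satisfies Property $N_p$ whenever
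$\deg B\geq s$ is
\[
s(a,p)=2g+1+p-a\,d(\cE).
\]
\end{corollary}

\begin{proof}
In these cases $\rho\leq1$, so the fibres satisfy Property $N_p$ for all $p$.
If $\deg B\geq2g+p-a\,d(\cE)$, then $\delta\geq2g+p$, and \eqref{eq:MS} gives
$\mu\geq4g+3ag$. So Theorem \ref{thm:ruled} applies to all such $B$.
\end{proof}

\subsection{Ruled surfaces}
Let $L\equiv aC_0+bf$ with $a\geq1$. Then $\rho\leq1$ and $\delta=b-ae$.
Moreover $\mu=b-ae$ if $e\geq0$, and $\mu=b-ae/2$ if $e<0$.\\

\noindent{\bf Proof of Corollary \ref{cor:surface}.} For either sign of $e$,
the inequality $b\geq a|e|+4g$ is equivalent to $3(\delta-\mu)\leq\mu-4g$.
Hence $\mu\geq4g$, and \eqref{eq:range} holds for all $p$. \qed\\

\noindent{\bf Remark 5.2.1.} For smaller $b$, Theorem \ref{thm:ruled} still
gives the criterion $b-ae\geq2g+1+p$, provided that $\mu\geq4g$ and
$3p\leq4\mu-10g-3$. \qed

\subsection{Arbitrary fibrations}

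\begin{corollary}\label{cor:asymptotic}
Let $\pi:X\to C$ be a fibration with $X$ normal, let $L$ be $\pi$-very ample,
and let $\delta$ be the least $L$-degree of a section. There is an integer
$b_0$ with the following property. For $\deg B\geq b_0$ and every $p\geq0$,
the line bundle $L+\pi^*B$ satisfies Property $N_p$ if and only if the fibres
do and $\delta+\deg B\geq2g+1+p$.
\end{corollary}

\begin{proof}
Suppose that the fibres fail Property $N_{p_0}$ for some $p_0$. For
$\deg B\gg0$, condition \eqref{eq:range} holds for all $p\leq p_0$, so Theorem
\ref{thm:main} applies to these $p$. Both sides of the equivalence are then
false for $p\geq p_0$.

Otherwise the general fibre is a variety with a linear resolution. It is
therefore of minimal degree \cite{EG}, and hence rational. By \cite{GHS},
$\pi$ has a section. So $\delta-\mu$ is finite, and it is unchanged by
twisting. Thus \eqref{eq:range} holds for all $p$ when $\deg B\gg0$.
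\end{proof}

\noindent{\bf Example 5.3.1.} Let $X$ be a smooth surface, not necessarily
minimal, and let $\pi$ have general fibre $\P^1$. Every fibre has
$h^0(\cO)=1$ and $h^1(\cO)=0$. So the $\cR_q$ commute with base change, and
each $R(x)$ has regularity at most $1$. Hence for $\deg B\gg0$ the largest $p$
for which $L+\pi^*B$ satisfies Property $N_p$ is $\delta+\deg B-2g-1$. \qed\\

\noindent{\bf Example 5.3.2.} Let $X\subset\P_C(\cF)$ be an integral quadric
fibration of positive relative dimension, defined by a line subbundle
$\cI\subset S^2\cF$, and let $L=\cO_X(1)$. Then $\rho=1$ and
$\mu=\min\{\mu^-(\cF),\frac12\deg\cI\}$. If $4\mu\geq3\delta+4g$, then $L$
satisfies Property $N_p$ exactly for $p\leq\delta-2g-1$, whatever the singular
fibres are. \qed

\section{On the Optimality of the Range}

\noindent Within the range \eqref{eq:range} our criterion is exact. We now
show that some restriction of this kind is needed, even for ruled surfaces. We
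use the following result.

\begin{theorem}[Eisenbud, Green, Hulek and Popescu,
{\cite[Theorem 1.1]{EGHP}}]\label{thm:EGHP}
If a linear subspace of $\P H^0(X,L)$ of dimension $p$ meets $X$ in a finite
scheme of length at least $p+2$, then $L$ does not satisfy Property $N_p$.
\end{theorem}

\noindent For $g=1$, the curve in the next proof is the elliptic bisection
considered in \cite{GP,Park2}.

\begin{proposition}\label{prop:example}
Let $\mu\geq4g$ be an integer, let $a\geq2\mu+2$ be even, and put
$p=2\mu-4g+2$. There are a ruled surface over $C$ and a line bundle
$L=aH+\pi^*B$ with $\mu^-(\pi_*L)=\mu$ and $\delta\geq2g+1+p$, such that $L$
does not satisfy Property $N_p$.
\end{proposition}

\begin{proof}
Let $\tau:\Gamma\to C$ be a connected \'etale double cover, let $N$ be a line
bundle of degree $1$ on $\Gamma$, and put $\cE=\tau_*N$. Then $\tau^*\cE$ is a
sum of two line bundles of degree $1$. So $\cE$ is semistable of slope $1/2$,
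and $d(\cE)\geq1$. Take $\deg B=\mu-a/2$. Then $\mu^-(\pi_*L)=\mu$ and
\[
\delta\geq\mu+a/2\geq2\mu+1\geq2g+1+p .
\]

The quotient $\tau^*\cE\to N$ embeds $\Gamma$ in $X=\P_C(\cE)$ with numerical
class $2H-f$. Thus $L\cdot\Gamma=2\mu$, and $\pi_*(L-\Gamma)$ is again
semistable of slope $\mu$. So $L-\Gamma$ is globally generated and
$H^1(X,L-\Gamma)=0$. It follows that $\Gamma$ is linearly normal and is the
intersection of $X$ with its own span.

The curve $\Gamma$ has genus $2g-1$. Hence there is a divisor
$Z\in|L|_\Gamma-K_\Gamma|$, and its degree is $2\mu-4g+4=p+2$. Since
$h^1(L|_\Gamma(-Z))=1$, the divisor $Z$ spans a $p$-plane. This plane does not
contain $\Gamma$, because $H^0(K_\Gamma)\neq0$. It therefore meets $X$ in a
finite scheme containing $Z$, and Theorem \ref{thm:EGHP} applies.
\end{proof}

\noindent{\bf Remark 6.1.} For ruled surfaces with $a\geq2$, the right side of
\eqref{eq:range} is $\frac43(\mu-g)$. By Proposition \ref{prop:example} it
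cannot be replaced by $2\mu-2g+3$. We have not been able to decide whether the
criterion holds up to $2\mu$ minus a constant depending on $g$. Beyond that
range multisections have to be taken into account, and our method does not
determine the largest $p$ there. \qed

\begin{thebibliography}{00}

\bibitem{Butler} D. C. Butler, {\em Normal generation of vector bundles over a
curve}, J. Differential Geom. 39 (1994), 1--34.

\bibitem{EL} L. Ein and R. Lazarsfeld, {\em The gonality conjecture on
syzygies of algebraic curves of large degree}, Publ. Math. IH\'ES 122 (2015),
301--313.

\bibitem{EG} D. Eisenbud and S. Goto, {\em Linear free resolutions and minimal
multiplicity}, J. Algebra 88 (1984), 89--133.

\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, {\em
Restricting linear syzygies: algebra and geometry}, Compositio Math. 141
(2005), 1460--1478.

\bibitem{EHU} D. Eisenbud, C. Huneke and B. Ulrich, {\em The regularity of Tor
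and graded Betti numbers}, Amer. J. Math. 128 (2006), 573--605.

\bibitem{GP} F. J. Gallego and B. P. Purnaprajna, {\em Higher syzygies of
elliptic ruled surfaces}, J. Algebra 186 (1996), 626--659.

\bibitem{GHS} T. Graber, J. Harris and J. Starr, {\em Families of rationally
connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem{Green} M. Green, {\em Koszul cohomology and the geometry of
projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem{Green2} M. Green, {\em Koszul cohomology and the geometry of
projective varieties II}, J. Differential Geom. 20 (1984), 279--289.

\bibitem{GL} M. Green and R. Lazarsfeld, {\em On the projective normality of
complete linear series on an algebraic curve}, Invent. Math. 83 (1986),
73--90.

\bibitem{GL2} M. Green and R. Lazarsfeld, {\em Some results on the syzygies of
finite sets and algebraic curves}, Compositio Math. 67 (1988), 301--314.

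\bibitem{Hacon} C. D. Hacon, {\em A derived category approach to generic
vanishing}, J. Reine Angew. Math. 575 (2004), 173--187.

\bibitem{H} R. Hartshorne, {\em Algebraic Geometry}, Graduate Texts in Math.
52, Springer, 1977.

\bibitem{Mukai} S. Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem{MS} S. Mukai and F. Sakai, {\em Maximal subbundles of vector bundles
on a curve}, Manuscripta Math. 52 (1985), 251--256.

\bibitem{Park} E. Park, {\em Higher syzygies of ruled varieties over a curve},
J. Algebra 296 (2006), 267--284; arXiv:math/0401027.

\bibitem{Park1} E. Park, {\em On higher syzygies of ruled surfaces},
arXiv:math/0401100.

\bibitem{Park2} E. Park, {\em On higher syzygies of ruled surfaces II},
arXiv:math/0411022.

\bibitem{Voisin} C. Voisin, {\em Green's generic syzygy conjecture for curves
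of even genus lying on a $K3$ surface}, J. Eur. Math. Soc. 4 (2002), 363--404.

\end{thebibliography}
\end{document}
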